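\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Rates and expansion for the steady Prandtl equation]{Optimal rates and complete asymptotic expansion for the steady Prandtl equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the downstream behavior of Oleinik's solutions of the steady Prandtl equation with constant outer flow, without assuming smallness, monotonicity or concavity. For $0<\gamma\le1$ we give a necessary and sufficient condition on the initial data for convergence to the Blasius solution at the rate $x^{-\gamma}$. All derivatives then converge at the corresponding rates. For rapidly decaying data we prove the complete asymptotic expansion predicted by Stewartson and by Libby and Fox. In particular, after an explicit shift of the origin the error is $O(x^{-\lambda_2})$, where $\lambda_2\approx1.887$. For data with Gaussian decay, the possible rates are exactly the Libby--Fox eigenvalues. The proofs apply the maximum principle to a second primitive of the perturbation.
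\end{abstract}
\maketitle

\section{Introduction}

We consider the steady Prandtl equation with constant outer flow,
\begin{equation}\label{P}
\left\{\begin{aligned}
&uu_x+vu_y-u_{yy}=0,\qquad u_x+v_y=0,\qquad (x,y)\in\R_+\times\R_+,\\
&u|_{x=0}=u_0,\qquad u|_{y=0}=v|_{y=0}=0,\qquad \lim_{y\to\infty}u=1.
\end{aligned}\right.
\end{equation}
The von Mises variables are $x$ and $\psi=\int_0^yu\,dy'$. Put $U(x,\psi)=u(x,y)$, $w=U^2$ and $U_0=U(0,\cdot)$. Then $w_\psi=2u_y$, $w_x=2u_{yy}$, and
\begin{equation}\label{VM}
w_x=\sqrt w\,w_{\psi\psi},\qquad\text{or equivalently}\qquad U_x=\tfrac12(U^2)_{\psi\psi}.
\end{equation}
We work throughout with the solutions given by the following result \cite[Theorem 2.1.1]{OS}.

\begin{theorem}[Oleinik]\label{thm:O}
Let $u_0\in C_b^{2,\mu}([0,\infty))$ for some $\mu>0$. Assume that $u_0(0)=0$, $u_0'(0)>0$, $u_0>0$ on $\R_+$, $u_0''(y)=O(y^2)$ at $y=0$, and $u_0\to1$ at infinity. Then \eqref{P} has a unique global classical solution with $u>0$ for $y>0$ and with $u,u_y,u_{yy}$ bounded and continuous on every strip $[0,x_1]\times[0,\infty)$.
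\end{theorem}

The Blasius solutions are
\[
\bar u_s(x,y)=f'\Big(\frac y{\sqrt{x+s}}\Big),\qquad f'''+\tfrac12ff''=0,\quad f(0)=f'(0)=0,\quad f'(\infty)=1.
\]
Serrin \cite{Se} proved that $\|u-\bar u_1\|_{L^\infty_y}\to0$ as $x\to\infty$; see also Peletier \cite{Pe}. Iyer \cite{Iy} obtained rates for small localized perturbations of $\bar u_1$. Wang and Zhang \cite{WZ} treated large data with sufficiently fast Gaussian decay and proved
\begin{equation}\label{WZ}
|u-\bar u_1|\le C(x+1)^{-1/2}\ln(x+e)\,e^{-cy^2/(x+1)}.
\end{equation}
For concave data they also estimated some derivatives.

Jia, Lei and Yuan \cite{JLY} found the sharp rate $\|u-\bar u_1\|_{L^\infty_y}\le C(x+1)^{-1}$. They proved it for small perturbations with a finite first moment, and for data with $0\le u_0\le1$ and $1-u_0=O(y^{-4})$. Gao and Zhao \cite{GZ} proved this rate for all data with Gaussian decay. They also obtained sharp rates for derivatives, when the data are either small or concave and satisfy higher regularity and compatibility conditions. Beyond the order $x^{-1}$, an expansion in irrational powers of $x$ was derived formally by Stewartson \cite{St} and by Libby and Fox \cite{LF}. We know of no proof of it.

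Our first result characterizes the data for which a given rate holds. Let $S(x)$ be the heat semigroup on $\R_+$ with the Dirichlet condition. If $\int_0^\infty y|u_0-1|\,dy<\infty$, put
\begin{equation}\label{xstar}
x_*=2\int_0^\infty\psi\,(1-U_0(\psi))\,d\psi .
\end{equation}
Below, ``for large $x$'' means beyond a threshold that does not depend on the order of differentiation.

\begin{theorem}\label{thm:A}
Let $u$ be an Oleinik solution and let $0<\gamma\le1$. The following are equivalent.
\begin{itemize}
\item[(a)] $\|u-\bar u_1\|_{L^\infty_y}=O(x^{-\gamma})$ as $x\to\infty$.
\item[(b)] $\|S(x)(U_0-1)\|_{L^\infty}=O(x^{-\gamma})$ as $x\to\infty$.
\item[(c)] For all $i,j\ge0$, all $y\ge0$ and large $x$,
\[
|\pa_x^i\pa_y^j(u-\bar u_1)|\le C_{ij}\,x^{-\gamma-i-j/2}\,(1+y/\sqrt x)^{2i}.
\]
\end{itemize}
If $\int_0^\infty y|u_0-1|\,dy<\infty$, these statements hold with $\gamma=1$, and
\begin{equation}\label{limit}
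\lim_{x\to\infty}x\,\|u-\bar u_1\|_{L^\infty_y}=\tfrac12|x_*-1|\max_{\eta\ge0}\eta f''(\eta).
\end{equation}
\end{theorem}

\begin{remark}
By scaling, (b) holds if $u_0-1=O(y^{-2\gamma})$ and $\gamma<1$. If $u_0-1$ has one sign for large $y$, the rate $x^{-1}$ holds \emph{if and only if} $\int y|u_0-1|\,dy<\infty$. Indeed, the kernel of $S(x)$ at $(\sqrt x,\psi)$ is at least $c\psi/x$ for $\psi\le\sqrt x$. The rate $x^{-1}$ also holds whenever $U_0-1$ has a bounded second primitive. An example is a tail $\psi^{-\ep}\sin\psi$ with any $\ep>0$.
\end{remark}

To go beyond the order $x^{-1}$, consider the eigenvalue problem
\begin{equation}\label{EV}
e-f''\Big(\frac{e'}{f'f''}\Big)'=\lambda e,\qquad e(0)=0,\qquad e\in X:=L^2\Big(\R_+,\frac{d\zeta}{f''(\zeta)}\Big).
\end{equation}
Its eigenvalues are simple and satisfy $1<\lambda_2<\lambda_3<\dots\to\infty$ (see Section \ref{sec:lin}). Let $e_n$ be normalized eigenfunctions, and put
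\[
g_n(\eta)=f'(\eta)\int_0^\eta\frac1{f'^2}\Big(\frac{e_n'}{f'}\Big)'d\zeta,\qquad \varphi_n=g_n'\not\equiv0 .
\]
The $g_n$ solve $g'''+\frac12fg''+\lambda_nf'g'+(\frac12-\lambda_n)f''g=0$, which is the problem studied in \cite{LF}. Its remaining eigenvalue $\lambda_1=1$ comes from translation in $x$. The numerical values from \cite{LF}, which we do not use, are $\lambda_2\approx1.887$, $\lambda_3\approx2.814$ and $\lambda_4\approx3.757$.

Let $\Lambda$ be the discrete set of finite nonempty sums of the $\lambda_n$, $n\ge2$, with repetitions allowed. Let $\cG$ be the set of $g\in C^\infty([0,\infty))$ such that $g^{(j)}(\eta)=O(e^{-c\eta^2})$ for all $j\ge0$ and all $c<1/4$.

\begin{theorem}\label{thm:B}
Let $u$ be an Oleinik solution with $u_0-1=O(y^{-2\gamma})$ at infinity, for some $\gamma>1$. Put $t=x+x_*$ and $\eta=y/\sqrt t$. There are polynomials $\Phi_\nu(\tau,\eta)$ in $\tau$, with coefficients in $\cG$, such that
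\begin{equation}\label{expansion}
u(x,y)=f'(\eta)+\sum_{\nu\in\Lambda,\ \nu<\gamma}t^{-\nu}\Phi_\nu(\ln t,\eta)+\rho(x,y),
\end{equation}
where, for every $N<\gamma$, all $i,j\ge0$ and large $x$,
\begin{equation}\label{remainder}
|\pa_x^i\pa_y^j\rho|\le C\,t^{-N-i-j/2}(1+\eta)^{2i}.
\end{equation}
The $\Phi_\nu$ depend on $u$ only through one real number $\alpha_n$ for each $\lambda_n<\gamma$, $n\ge2$. If $\alpha_k=0$ for $k<n$, the sum starts with $\alpha_nt^{-\lambda_n}\varphi_n(\eta)$.
\end{theorem}

Thus $\|u-\bar u_{x_*}\|_{L^\infty_y}=O(x^{-\lambda_2})$ when $\gamma>\lambda_2$. If $u_0-1$ decays faster than every power, $u$ has an expansion to all orders. The bound \eqref{remainder} fails in general for $N>\gamma$ (Remark \ref{rem:sharp}). We do not treat the endpoint $N=\gamma$.

The last result concerns Gaussian decay, which is the setting of \cite{WZ,GZ}.

\begin{theorem}\label{thm:C}
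Let $u$ be an Oleinik solution with $|u_0-1|\le Ce^{-\kappa y^2}$ for some $\kappa>0$.
\begin{itemize}
\item[(i)] For every $\gamma>1$ and $c<1/4$, the factor $(1+\eta)^{2i}$ in \eqref{remainder} can be replaced by $e^{-c\eta^2}$. In particular, for all $i,j\ge0$ and large $x$,
\[
|\pa_x^i\pa_y^j(u-\bar u_1)|\le C\,x^{-1-i-j/2}e^{-cy^2/x}.
\]
For some $c>0$ and all $x\ge0$, we have $|u-\bar u_1|\le C(x+1)^{-1}e^{-cy^2/(x+1)}$.
\item[(ii)] Either $x_*>0$ and $u\equiv\bar u_{x_*}$, or there is $n\ge2$ such that $\alpha_n\ne0$ and
\[
\big\|t^{\lambda_n}(u-\bar u_{x_*})-\alpha_n\varphi_n(\eta)\big\|_{L^\infty_y}\to0\qquad\text{as }x\to\infty .
\]
\item[(iii)] Every $n\ge2$ occurs in (ii), for suitable data with $x_*=1$.
\end{itemize}
\end{theorem}

The proofs use a second primitive $Z$, in $\psi$, of the difference between $U$ and the Blasius profile. It solves a diffusion equation with no zeroth order term, and a bound on $Z$ corresponds exactly to the rate $x^{-1}$. The choice \eqref{xstar} makes $Z$ vanish at the wall, which removes the eigenvalue $\lambda_1$. A local estimate up to the wall then turns bounds on $Z$ into bounds on all derivatives of $u$. This estimate replaces the concavity assumption.

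Several ingredients are borrowed. The twice integrated equation and the first moment law are classical for the porous medium equation \cite{Va}, and weighted moments were used for \eqref{P} in \cite{JLY}. Shifting the origin to cancel the first correction is an old idea in boundary layer theory; see for instance \cite{TC}. Angenent \cite{An} proved a complete expansion near the Barenblatt solution of the porous medium equation. Barriers with ridges come from \cite{Se,WZ}. The lower bound in Theorem \ref{thm:C} uses Dirichlet quotients as in \cite{AN,FS}.

\section{Blasius profile and von Mises coordinates}

\subsection{The Blasius profile}
We have $f''(\zeta)=f''(0)\exp(-\frac12\int_0^\zeta f)$ with $f''(0)>0$, and $f(\zeta)=\zeta+O(1)$. Hence
\begin{equation}\label{f}
\ln f''=-\zeta^2/4+O(1+\zeta),\qquad f'',\,1-f'\in\cG,\qquad 1-f'\le Cf''.
\end{equation}
Define $F$ by $F(f(\zeta))=f'(\zeta)$. It is increasing, and it is concave because $F'=f''/f'$. It is comparable to $\min(\sqrt h,1)$. If $h=f(\zeta)$, then $\zeta$ and $F(h)/\sqrt h$ are smooth functions of $\sqrt h\ge0$. Multiplying $(F^2)''=-hF'$ by $h$ and integrating gives
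\begin{equation}\label{moment}
\int_0^\infty h(1-F)\,dh=\tfrac12 .
\end{equation}

For a given $s$, which will be $1$ or $x_*$, we write
\[
t=x+s,\qquad \tau=\ln t,\qquad h=\psi/\sqrt t=f(\zeta),\qquad \eta=y/\sqrt t .
\]
We regard functions of $h$ also as functions of $\zeta$. Then $\pa_h=f'^{-1}\pa_\zeta$ and
\begin{equation}\label{div}
Fg_{hh}+\tfrac h2g_h=f''\,\pa_\zeta(g_h/f'').
\end{equation}
In von Mises variables $\bar u_s$ becomes $\bar U=F(h)$. For $\bar w=\bar U^2$ we have $\bar w_t=-ff''/t$ and $\bar w_\psi=2f''/\sqrt t$. Put
\[
V=U-\bar U,\qquad R=V/\bar U,\qquad a=\tfrac12(U+\bar U),\qquad \phi=w-\bar w=2aV .
\]
By \eqref{VM},
\begin{equation}\label{phi}
(\phi/a)_t=\phi_{\psi\psi},\qquad \phi_t-U\phi_{\psi\psi}+A\phi=0,\qquad 0\le A=\frac{-\bar w_t}{\bar U(U+\bar U)}\le\frac Ct .
\end{equation}

\subsection{Comparison}
We use the maximum principle for $\pa_x-b\pa_\psi^2+A$, with $b\ge0$ and with $b$, $A$ bounded on strips. It applies to functions that are bounded on strips, with no condition at $\psi=\infty$: add $\ep e^{Cx}(1+\psi^2)$ and let $\ep\to0$. A computation shows that, for $c,s'>0$,
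\begin{equation}\label{gauss}
(\pa_x-b\pa_\psi^2)\,e^{-c\psi^2/(x+s')}\ge0\qquad\text{if }0\le4cb\le1 .
\end{equation}
The next lemma is a quantitative form of \cite[Lemma 2.2]{WZ}.

\begin{lemma}\label{lem:comp}
Let $s=1$ and $K\ge1$. If $K^{-1}F\le U_0\le KF$, then $K^{-2}\bar U\le U\le K^2\bar U$.
\end{lemma}

\begin{proof}
For $k>0$ the function $kF(h/\sqrt k)$ solves \eqref{VM}. Since $F$ is increasing and concave, this function lies between $\sqrt kF(h)$ and $kF(h)$. The difference between $w$ and its square solves an equation of the second form in \eqref{phi}. Apply the maximum principle with $k=K^{\pm2}$.
\end{proof}

Every Oleinik datum satisfies the hypothesis for some $K$. Hence, for any $s$, the functions $U$ and $\bar U$ are comparable on $\{x\ge0,\ t\ge t_0\}$ for each $t_0>0$.

\subsection{The potential}
Let $s=1$. Choose $Z_0$ with $Z_0''=V(0,\cdot)$ and put $Z=Z_0+\frac12\int_0^x\phi\,dx'$. Since $V_x=\frac12\phi_{\psi\psi}$,
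\begin{equation}\label{Z}
Z_{\psi\psi}=V,\qquad Z_t=\tfrac12\phi=aZ_{\psi\psi},\qquad Z|_{\psi=0}\ \text{is constant}.
\end{equation}

When $\int y|u_0-1|\,dy<\infty$ there is a better choice. Put
\[
P=\int_\psi^\infty(\psi'-\psi)(U_0(\psi')-1)\,d\psi'+\frac12\int_0^x(w-1)\,dx' .
\]
Then $P_{\psi\psi}=U-1$, $P_x=\frac12(U+1)P_{\psi\psi}$ and $P(x,0)=-\frac12(x+x_*)$. The barriers $\ep+Ce^{Cx}(1+\psi^2)^{-\sigma/2}$, with $\sigma>0$ and $\ep\ge0$, show that $P(x,\psi)\to0$ as $\psi\to\infty$. Under the hypothesis of Theorem \ref{thm:B} they give $P(x,\psi)=O(\psi^{2-2\gamma})$ for each $x$.

Now take $s=x_*$ and $\bar P=\int_\psi^\infty(\psi'-\psi)(\bar U-1)\,d\psi'$. Then $\bar P_x=\frac12(\bar w-1)$, and $\bar P(x,0)=-t/2$ by \eqref{moment}. Therefore, for $x\ge0$ and $t>0$, the function $Z=P-\bar P$ satisfies \eqref{Z} and
\begin{equation}\label{Z0}
Z(x,0)=0,\qquad \lim_{\psi\to\infty}Z(x,\psi)=0 .
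\end{equation}
Whenever $s=x_*$, the letter $Z$ denotes this function.

\section{Estimates up to the wall}

We use the interior Krylov--Safonov and Schauder estimates \cite{Li} in the following way. Suppose that
\begin{equation}\label{K}
K^{-1}\psi\le w\le K\psi\qquad\text{on }J\times(0,2],
\end{equation}
where $J$ is a compact time interval. For $t_0$ interior to $J$ and $0<\psi_0\le3/2$, the function $\psi_0^{-1}w(t_0+\psi_0^{3/2}t,\psi_0\psi)$ solves \eqref{VM}. It is bounded above and below near $(0,1)$, so all its derivatives are bounded there. In these variables the linear equations below are uniformly parabolic with smooth coefficients. We call the resulting bounds \emph{scaled interior estimates}. In them, a $t$-derivative costs a factor $\psi^{-3/2}$.

In this section, conclusions hold on any compact subinterval of the interior of $J$, with constants depending on that subinterval.

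\subsection{Barriers at the wall}

\begin{lemma}\label{lem:wall}
Let $L=\pa_t-b\pa_\psi^2$ with $b\ge\kappa\sqrt\psi$ and $\kappa>0$. Let $g$ be smooth on $J\times(0,1]$, with $g/\psi$ bounded.
\begin{itemize}
\item[(i)] If $|g|\le\ep\psi^{-1/2}$ and $|Lg|\le\frac\kappa8\psi^{-3/2}|g|+\ep\psi^{-1}$, then $|g|\le C\ep\psi^{1/2}$.
\item[(ii)] If $|g|+|Lg|\le\ep$, then $|g|\le C\ep\psi$.
\end{itemize}
The constants do not depend on the bound for $g/\psi$.
\end{lemma}

\begin{proof}
Let $\omega(t)\in[0,1]$ be a cutoff that vanishes near the left end of $J$.

(i) The supremum $M$ of $|\omega g|/\sqrt\psi$ is attained, because $g/\psi$ is bounded. If it is attained on $\psi=1$, then $M\le\ep$. Otherwise we may assume that $M>0$ and that $\omega g-M\sqrt\psi$ has a zero maximum at a point with $0<\psi<1$. At that point,
\[
\tfrac\kappa4M\psi^{-1}\le L(M\sqrt\psi)\le L(\omega g)\le\tfrac\kappa8M\psi^{-1}+C\ep\psi^{-1}.
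\]
Hence $M\le C\ep$.

(ii) We have $|L(\omega g)|\le C\ep$ and $L(2\psi-\psi^{3/2})\ge\frac34\kappa$. Compare $\pm\omega g$ with $C\ep(2\psi-\psi^{3/2})$.
\end{proof}

\begin{lemma}\label{lem:wt}
Assume \eqref{K} and put $\ep_1=K^{-3/2}/8$. If $|w_t|\le\ep_1\psi^{-1/2}+M$ for $\psi\le1$, then $|\pa_t^kw|\le C_k\psi$ for $\psi\le1$ and all $k\ge1$.
\end{lemma}

\begin{proof}
Let a superscript $\delta$ denote translation by $\delta$ in $t$, and let $L=\pa_t-U^\delta\pa_\psi^2$. Thus $\kappa=K^{-1/2}$. The quotient $g=(w^\delta-w)/\delta$ has $g/\psi$ bounded and satisfies
\[
Lg=\frac{w_t}{U(U+U^\delta)}\,g,\qquad |g|\le C\psi^{-1/2}.
\]
The coefficient of $g$ is at most $\frac K2(\ep_1\psi^{-3/2}+M\psi^{-1})\le\frac\kappa8\psi^{-3/2}+C$ in absolute value. Lemma \ref{lem:wall}(i) gives $|g|\le C\psi^{1/2}$ uniformly in $\delta$, and so $|w_t|\le C\psi^{1/2}$. Now $|Lg|\le C$, and part (ii) gives $|w_t|\le C\psi$.

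Write $w_k=\pa_t^kw$. Differentiating $w_{\psi\psi}=w^{-1/2}w_t$ gives
\[
\pa_tw_k-U\pa_\psi^2w_k=w\,\mathcal P_k(w_1/w,\dots,w_k/w)
\]
with a polynomial $\mathcal P_k$. Suppose that $|w_j|\le C\psi$ for $j\le k$. The scaled interior estimates first give H\"older bounds for the functions $w_j/w$, and then give $|w_{k+1}|\le C\psi^{-1/2}$. The quotient $g=(w_k^\delta-w_k)/\delta$ has $g/\psi$ bounded. Since $|U_t|\le CU$, the last equation yields
\[
|g|+|Lg|\le C\Big(\psi+\sup_{[t,t+\delta]}|w_{k+1}|\Big).
\]
Lemma \ref{lem:wall}(i) gives $|w_{k+1}|\le C\psi^{1/2}$, and then (ii) gives $|w_{k+1}|\le C\psi$.
\end{proof}

\subsection{Estimates in von Mises coordinates}

\begin{proposition}\label{prop:reg}
Suppose that $K^{-1}\bar U\le U\le K\bar U$ for $t\in[T/2,2T]$. The following hold with constants depending only on $K,i,j$.
\begin{itemize}
\item[(a)] Suppose that $Z$ satisfies \eqref{Z} and $|Z-Z^\flat|\le\ep T$ for $t\in[T/2,2T]$, where $Z^\flat=Z^\flat(\psi)$ and $|Z^\flat_{\psi\psi}|\le\ep$. Then $|\phi|\le C\ep$ for $t\in[2T/3,3T/2]$.
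\item[(b)] If $|\phi|\le\ep$ for $t\in[2T/3,3T/2]$, then $|R|\le C\ep$ at $t=T$. If moreover $\ep\le\ep_0(K)$, then
\[
|\pa_\tau^i\pa_\zeta^jR|\le C_{ij}\,\ep\,(1+\zeta)^i\qquad\text{at }t=T,\ \text{for all }i,j\ge0 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Replacing $U$ and $Z$ by $U(Tt,\sqrt T\psi)$ and $T^{-1}Z(Tt,\sqrt T\psi)$, we may take $T=1$.

(a) Given $\psi_0\ge0$, subtract from $Z$ the tangent line of $Z^\flat$ at $\psi_0$. The result $g$ satisfies $g_t=ag_{\psi\psi}=\phi/2$, and $|g|\le3\ep$ for $|\psi-\psi_0|\le2$. Interior estimates give $|\phi|\le C\ep$ for $\psi\ge1/2$.

For $\psi_0=0$, subtract also the constant $g|_{\psi=0}$. Then $g/\psi$ is bounded near the wall, and Lemma \ref{lem:wall}(ii) gives $|g|\le C\ep\psi$. The scaled interior estimates give $|\phi|\le C\ep\psi^{-1/2}$. Since $\phi/\psi$ is bounded, Lemma \ref{lem:wall}(i) applies to the second equation in \eqref{phi}. It gives $|\phi|\le C\ep$ for $\psi\le1$.

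(b) Lemma \ref{lem:wall}(ii) and \eqref{phi} give $|\phi|\le C\ep\min(\psi,1)$. Hence $R=\phi/(2a\bar U)=O(\ep)$. For $\psi\ge1/2$, interior estimates bound all $(t,\psi)$-derivatives of $\phi$ and $R$ by $C\ep$. This proves the claim in that region, since $\pa_\tau=t\pa_t+\frac12\psi\pa_\psi$ and $\pa_\zeta=\sqrt tf'\pa_\psi$.

Let $\psi\le1$. The scaled interior estimates give $|\phi_t|\le C\ep\psi^{-1/2}$. So Lemma \ref{lem:wt} applies if $\ep_0\le1$ is small. Consequently every $\pa_t^ka/a$ is bounded, and so is every $\phi_k/\psi$, where $\phi_k=\pa_t^k\phi$. By the first equation in \eqref{phi},
\[
\pa_t\phi_k-a\pa_\psi^2\phi_k=\sum_{j\le k}c_{jk}\phi_j ,
\]
where the $c_{jk}$ are polynomials in the functions $\pa_t^ma/a$. Suppose that $|\phi_j|\le C\ep\psi$ for $j<k$. The scaled interior estimates give $|\phi_k|\le C\ep\psi^{-1/2}$. The two parts of Lemma \ref{lem:wall} then give $|\phi_k|\le C\ep\psi$. By induction this holds for all $k$.

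It remains to estimate normal derivatives. Put $\xi=\sqrt\psi$, $q=\phi/\psi$ and $\bar q=\bar w/\psi$. The function $\bar q$ is smooth and positive in $(t,\xi)$, and $\bar q+q\ge c>0$. We have
\[
\phi_{\psi\psi}=2V_t=\xi Q,\qquad Q:=2\pa_t\big(\sqrt{\bar q+q}-\sqrt{\bar q}\big).
\]
In particular $\phi_{\psi\psi}$ is bounded, so $\psi^2q_\psi=\psi\phi_\psi-\phi$ vanishes at the wall. Integrating $(\psi^2q_\psi)_\psi=\xi^3Q$ gives
\[
q_\xi(t,\xi)=4\xi^2\int_0^1\sigma^4Q(t,\sigma\xi)\,d\sigma .
\]
Suppose that $\pa_t^k\pa_\xi^jq=O(\ep)$ for all $k$ and all $j\le m$. Then the same bounds hold for $Q$, hence for $q_\xi$. The case $m=0$ was proved above, so all derivatives of $q$ are $O(\ep)$. Finally, $R=\sqrt{1+q/\bar q}-1$, and $(t,\xi)\mapsto(\tau,\zeta)$ is a smooth change of variables up to the wall.
\end{proof}

We write $g\in\cE_N$ if, for large $\tau$,
\[
|\pa_\tau^i\pa_\zeta^jg|\le C_{ij}e^{-N\tau}(1+\zeta)^i\qquad\text{for all }i,j\ge0 .
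\]
By \emph{interpolation} we mean the following inequality on a unit interval or square. For each $j$ and each $\theta\in(0,1)$ there is $m$ such that $\|g\|_{C^j}\le C\|g\|_{L^2}^{1-\theta}\|g\|_{C^m}^\theta$. Applied on rescaled rectangles with sides $(1+\zeta)^{-1}$ and $1$, it gives
\begin{equation}\label{interp}
g\in\cE_0\ \text{ and }\ |g|\le Ce^{-N\tau}\quad\Longrightarrow\quad g\in\cE_{N'}\ \text{ for all }N'<N .
\end{equation}

\subsection{Return to the Euler coordinates}
For a function $R(\tau,\zeta)$ with $|R|\le1/2$, define $\eta_R$ and $\cT[R]$ by
\[
\eta_R(\tau,\zeta)=\int_0^\zeta\frac{d\zeta'}{1+R(\tau,\zeta')},\qquad \cT[R](\tau,\eta_R(\tau,\zeta))=f'(\zeta)(1+R(\tau,\zeta)).
\]
Since $dy=d\psi/U$, our solution is $u=\cT[R](\tau,\eta)$, while $\cT[0]=f'$. From $|\eta_R-\zeta|\le2\zeta\|R\|_\infty$ we obtain
\begin{equation}\label{C0}
\|u-\bar u_s\|_{L^\infty_y}\le C\|R(\tau,\cdot)\|_\infty .
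\end{equation}

\begin{lemma}\label{lem:euler}
Let $|R_1|,|R_2|\le1/2$, $R_1\in\cE_0$ and $R_1-R_2\in\cE_N$. Suppose that $R_2$ and each of its derivatives is $O(e^{-\zeta})$, uniformly in $\tau$. Then
\[
|\pa_x^i\pa_y^j(\cT[R_1]-\cT[R_2])|\le C\,t^{-N-i-j/2}(1+\eta)^{2i}.
\]
\end{lemma}

\begin{proof}
Write $\eta_k=\eta_{R_k}$ and $u_2=\cT[R_2]$. Both $\eta_k$ are comparable to $\zeta$. The function $\pa_\eta u_2$ and all its derivatives decay exponentially in $\eta$. At the point $\eta=\eta_1(\tau,\zeta)$, the difference $\cT[R_1]-\cT[R_2]$ equals
\[
f'(\zeta)(R_1-R_2)+(\eta_2-\eta_1)\int_0^1\pa_\eta u_2\big(\tau,\eta_1+\sigma(\eta_2-\eta_1)\big)\,d\sigma .
\]
Each derivative of $\eta_2-\eta_1$ is bounded by $e^{-N\tau}$ times a polynomial in $\zeta$. So this expression belongs to $\cE_N$.

Next, $\pa_\eta=(1+R_1)\pa_\zeta$, and the $\tau$-derivative at fixed $\eta$ is $\pa_\tau-(1+R_1)(\pa_\tau\eta_1)\pa_\zeta$. Since $|\pa_\tau^{i+1}\pa_\zeta^j\eta_1|\le C(1+\zeta)^{i+2}$, each $\tau$-derivative at fixed $\eta$ costs at most $(1+\zeta)^2$. We conclude using $\pa_y=t^{-1/2}\pa_\eta$ and $\pa_x=t^{-1}(\pa_\tau-\frac\eta2\pa_\eta)$.
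\end{proof}

\section{Convergence to the Blasius solution}

This section proves Theorem \ref{thm:A}. We take $s=1$ until Section \ref{sec:lead}. By reflection, the kernel $k(x,\psi_0,\psi)$ of $S(x)$ satisfies
\begin{equation}\label{kernel}
|k|\le\frac{C\psi}x,\qquad|k_{\psi\psi}|\le\frac{C\psi}{x^2},\qquad\int_0^\infty|k_{\psi\psi}|\,d\psi\le\frac Cx .
\end{equation}
Hence $\|S(x)g\|_\infty\le Cx^{-1}\int\psi|g|\,d\psi$. So a finite first moment implies (b) with $\gamma=1$. Taking $g=1-F$, we also see that (b) is equivalent to
\begin{equation}\label{Theta}
\|\Theta(x)\|_\infty\le Ct^{-\gamma},\qquad\text{where }\Theta(x):=S(x)V(0,\cdot).
\end{equation}
Clearly (c) implies (a).

\subsection{Proof that (b) implies (c)}
Write $Z=Z_0+\int_0^x\Theta\,dx'+Y$. The sum of the first two terms has second $\psi$-derivative $\Theta$. The function $Y=\int_0^x(\frac12\phi-\Theta)\,dx'$ is bounded on strips, vanishes on $x=0$ and on $\psi=0$, and solves
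\[
Y_t-aY_{\psi\psi}=(a-1)\Theta .
\]
We claim that $|Y|\le Ct^{1-\gamma}$. Granting this, apply Proposition \ref{prop:reg} with $Z^\flat=Z_0+\int_0^{T-1}\Theta\,dx'$ and $\ep=CT^{-\gamma}$. It gives $R\in\cE_\gamma$, and Lemma \ref{lem:euler} with $R_2=0$ gives (c).

For $\gamma<1$ the claim follows at once from \eqref{Theta} and the maximum principle.

Let $\gamma=1$. The case $\gamma=1/2$ gives $|R|\le Ct^{-1/2}$. Since $a=F(1+R/2)$, \eqref{f} and \eqref{Theta} yield
\[
|(a-1)\Theta|\le Ct^{-1}f''(\zeta)+Ct^{-3/2}.
\]
Consider the bounded positive function $B=\int_\zeta^\infty\sigma f'(\sigma)f''(\sigma)\,d\sigma$. We have $B_h=-\zeta f''$, and $FB_{hh}=-(\zeta f'')'$ is bounded. By \eqref{div},
\[
(\pa_t-a\pa_\psi^2)B=t^{-1}\big(f''-\tfrac12RFB_{hh}\big)\ge t^{-1}f''-Ct^{-3/2}.
\]
Choosing first $C_1$ and then $C_2$ large, the maximum principle gives $|Y|\le C_1B+C_2(1-t^{-1/2})$. This proves the claim.

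\subsection{Proof that (a) implies (b)}
Let $\psi=\psi(x,y)$ and $\bar\psi=\sqrt tf(\eta)$. Then (a) gives $|\psi-\bar\psi|\le Ct^{-\gamma}y$. In particular $\psi\ge\bar\psi/2$ when $\eta\ge1$ and $t$ is large. We have
\[
\phi(x,\psi)=u^2(x,y)-\bar u_1^2(x,y)+\bar w(x,\bar\psi)-\bar w(x,\psi).
\]
Since $\bar w_\psi=2f''/\sqrt t$, the last difference is $O(t^{-\gamma}\eta e^{-c\eta^2})$. Thus $|\phi|\le Ct^{-\gamma}$, and Proposition \ref{prop:reg}(b) gives $|V|\le Ct^{-\gamma}$.

Test the equation $V_x=(aV)_{\psi\psi}$ against $k(2T-x,\psi_0,\psi)$ for $0<x<T$. There are no boundary terms at the wall, because $k$ and $aV=\phi/2$ vanish there and $\phi_\psi$ is bounded. We get
\[
\big(S(T)V(T,\cdot)-\Theta(2T)\big)(\psi_0)=\int_0^T\!\!\int_0^\infty k_{\psi\psi}\,\big(\tfrac12V^2-(1-F(h))V\big)\,d\psi\,dx .
\]
By \eqref{kernel} and \eqref{moment}, for $T\ge1$,
\[
\|\Theta(2T)\|_\infty\le CT^{-\gamma}+\frac CT\int_0^Tt^{-2\gamma}dx+\frac C{T^2}\int_0^Tt^{1-\gamma}dx\le CT^{-\gamma}.
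\]
The last step uses $0<\gamma\le1$. This is \eqref{Theta}.

\subsection{The leading term}\label{sec:lead}
Suppose that the first moment is finite, and take $s=x_*$. By what we have proved, $cF\le a\le2$ for $t\ge t_0$, with $t_0$ large. Choose $h_0>0$ such that $a\ge2h^2$ for $h\le h_0$. Put
\[
B(h)=\begin{cases}e^{-h_0^2/8}\sqrt{h/h_0},&h\le h_0,\\ e^{-h^2/8},&h\ge h_0.\end{cases}
\]
The quotient $(-\frac h2B'-aB'')/B$ equals $\frac a{4h^2}-\frac14$ for $h<h_0$. It equals $\frac{h^2}8-\frac{ah^2}{16}+\frac a4$ for $h>h_0$. Both expressions are at least some $\theta>0$. Hence $t^{-\theta}B$ is a supersolution of $\pa_t-a\pa_\psi^2$ away from $h=h_0$. There it has a ridge, that is, a downward jump of $B'$, where no smooth function can touch it from below.

By \eqref{Z0}, for each $\ep>0$ we have $|Z|\le\ep+C_\ep t^{-\theta}B$ at $t=t_0$. The maximum principle extends this to all $t\ge t_0$, so $\|Z\|_\infty\to0$. Proposition \ref{prop:reg} with $Z^\flat=0$, together with \eqref{C0}, gives $\|u-\bar u_{x_*}\|_{L^\infty_y}=o(x^{-1})$. Finally,
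\[
\bar u_{x_*}-\bar u_1=-\frac{x_*-1}{2x}\,\eta f''(\eta)+O(x^{-2})
\]
uniformly in $y$. This proves \eqref{limit} and completes the proof of Theorem \ref{thm:A}. \qed

\section{The asymptotic expansion}

From now on $s=x_*$. In this section we assume the hypothesis of Theorem \ref{thm:B}. The maximum principle shows that $Z$ is bounded for $t\ge t_0$, so $R\in\cE_1$ by Proposition \ref{prop:reg}. By \eqref{Z}, the function $z(\tau,h)=Z/t$ satisfies
\begin{equation}\label{z}
z_\tau+\cH z=\tfrac12z_{hh}^2,\qquad z|_{h=0}=0,\qquad z_{hh}=V=FR,\qquad \cH:=1-F\pa_h^2-\tfrac h2\pa_h .
\end{equation}
Since $z$ and $z_{hh}$ are bounded, so is $z_h$. Since $\pa_\zeta z_h=f'^2R$, all $\zeta$-derivatives of $z$ and $z_h$ are bounded.

We will use the following consequence of interpolation. Suppose that $g$, $g_h$ and $g_{hh}/F$ have bounded $\zeta$-derivatives of all orders. Then, for $0<\theta<1$,
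\begin{equation}\label{recover}
\|g_{hh}/F\|_\infty\le C\sup_{\zeta_0\ge0}\|g\|_{L^2(\zeta_0,\zeta_0+1)}^{1-\theta},
\end{equation}
where $C$ depends only on $\theta$ and those bounds. Indeed, $g_{hh}/F=f'^{-2}\pa_\zeta(g_\zeta/f')$. Dividing a smooth function that vanishes at $\zeta=0$ by $f'$ costs one derivative. So the left side is at most $C\|g\|_{C^5}$.

\subsection{The linearized operator}\label{sec:lin}
Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $X$. By \eqref{div}, $\cH$ is the operator in \eqref{EV}. We realize it as the self-adjoint operator of the form
\[
\|g\|^2+\int_0^\infty\frac{g_\zeta^2}{f'f''}\,d\zeta,\qquad g(0)=0 .
\]
Since $(1/f'')'=f/(2f'')$, integration by parts gives $\int fg^2/f''\,d\zeta\le4\|g\|\|g_\zeta\|$. Hence the form domain embeds compactly in $X$, and the spectrum is discrete. The form shows that the eigenvalues exceed $1$. They are simple because $1/F$ is integrable at $h=0$, so that this endpoint is regular.

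\begin{lemma}\label{lem:far}
Let $b\ge0$, $c>0$, $4c\sup b<1$, $\sigma>0$ and $N'<1+\sigma/2$. Suppose that, for $\tau\ge\tau_0$ and $h\ge1$,
\[
|r_\tau+r-br_{hh}-\tfrac h2r_h|\le Ce^{-N\tau-ch^2},\qquad|r|\le Ce^{-N\tau},\qquad|r(\tau_0,h)|\le Ch^{-\sigma}.
\]
Then $|r|\le C'e^{-N\tau-ch^2}+C'e^{-N'\tau}$ in the same region.
\end{lemma}

\begin{proof}
The operator on the left multiplies $e^{-N\tau-ch^2}$ by $1-N+2cb+c(1-4cb)h^2$. It multiplies $e^{-N'\tau}h^{-\sigma}$ by $1-N'+\sigma/2-b\sigma(\sigma+1)h^{-2}$. For $h\ge K$, with $K$ large, the first factor is at least $1$ and the second is nonnegative. Apply the maximum principle to $tr$ on $\psi\ge K\sqrt t$. For $h\le K$ there is nothing to prove.
\end{proof}

Let $\cD$ be the set of $g\in f'^2\cG$ with $g_{hh}\in f'\cG$. It is contained in the domain of $\cH$.

\begin{lemma}\label{lem:ell}
If $g$ is in the domain of $\cH$ and $(\cH-\nu)g=G\in f'^2\cG$, then $g\in\cD$. In particular $e_n\in\cD$.
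\end{lemma}

\begin{proof}
By \eqref{div},
\begin{equation}\label{ode}
g_h=f''\Big(C+\int_0^\zeta\frac{(1-\nu)g-G}{f''}\,d\zeta'\Big),\qquad g_\zeta=f'g_h .
\end{equation}
So $g$ and $g_h$ are smooth in $\zeta\ge0$, and $g=O(\zeta^2)$ at the wall. The derivative of $g^2/f''$ is integrable, so $g=O(\sqrt{f''})$.

Apply Lemma \ref{lem:far} to $e^{-\nu\tau}g$, with $b=F$, $N=\nu<N'$ and $\sigma$ large. Letting $\tau\to\infty$ gives $g=O(e^{-ch^2})$ for every $c<1/4$. Now \eqref{ode} and \eqref{f} give $g,g_h\in\cG$. Hence $g\in f'^2\cG$, and $Fg_{hh}=(1-\nu)g-\frac f2g_h-G\in f'^2\cG$.
\end{proof}

\subsection{Approximate solutions}
Let $\alpha=(\alpha_n)_{\lambda_n<\gamma}$ be real numbers. For $\nu\in\Lambda$ with $\nu<\gamma$, we define polynomials $p_\nu$ in $\tau$, with coefficients in $\cD$, recursively by
\begin{equation}\label{rec}
(\pa_\tau+\cH-\nu)p_\nu=\frac12\sum_{\substack{\nu',\nu''\in\Lambda\\ \nu'+\nu''=\nu}}\pa_h^2p_{\nu'}\,\pa_h^2p_{\nu''},\qquad\langle p_{\lambda_n}|_{\tau=0},e_n\rangle=\alpha_n .
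\end{equation}
The right side has coefficients in $f'^2\cG$. On the orthogonal complement of $\ker(\cH-\nu)$, the unique polynomial solution is obtained by applying $\sum_{k\ge0}(-\pa_\tau)^k(\cH-\nu)^{-k-1}$. On the kernel we integrate in $\tau$. Lemma \ref{lem:ell} shows that the coefficients belong to $\cD$.

Put
\[
z_\alpha=\sum_{\nu\in\Lambda,\ \nu<\gamma}e^{-\nu\tau}p_\nu,\qquad V_\alpha=\pa_h^2z_\alpha,\qquad R_\alpha=V_\alpha/F .
\]
The residual $E=\pa_\tau z_\alpha+\cH z_\alpha-\frac12V_\alpha^2$ contains only exponents $\nu\ge\gamma$. Therefore
\begin{equation}\label{E}
|E|\le Ce^{-N\tau-h^2/5}\qquad\text{for every }N<\gamma .
\end{equation}
By induction, $p_\nu$ depends on $\alpha_n$ only if $\nu=\lambda_n$ or $\nu\in\lambda_n+\Lambda$. Since $\lambda_2>1$, it follows that
\begin{equation}\label{change}
z_{\alpha+d}-z_\alpha=\sum_nd_ne^{-\lambda_n\tau}e_n+O(e^{-(N+1)\tau})\qquad\text{if }d_n=0\text{ whenever }\lambda_n<N .
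\end{equation}
Also, \eqref{recover} and \eqref{interp} give
\begin{equation}\label{upgrade}
\|z-z_\alpha\|_\infty=O(e^{-N\tau})\quad\Longrightarrow\quad R-R_\alpha\in\cE_{N'}\ \text{ for all }N'<N .
\end{equation}

\subsection{Decay of the remainder}
In general $z$ does not belong to $X$. We therefore cut it off at a slowly growing distance from the wall.

\begin{proposition}\label{prop:exp}
There is a unique $\alpha$ such that $\|z-z_\alpha\|_\infty=O(e^{-N\tau})$ for every $N<\gamma$.
\end{proposition}

\begin{proof}
Let $N_*$ be the supremum of those $N$ for which some $\alpha$ gives this bound. Taking $\alpha=0$ shows that $N_*\ge1$. Once $N$ exceeds all $\lambda_n<\gamma$, at most one $\alpha$ works, by \eqref{change}. So it suffices to show that $N_*\ge\gamma$.

Suppose that $N_*<\gamma$. Fix $\delta\in(0,1/2)$ with $N_*+2\delta<\gamma$. Choose $N\in(N_*-\delta/4,N_*)$ and $\alpha$ such that $r=z-z_\alpha$ satisfies $|r|\le Ce^{-N\tau}$. We have
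\begin{equation}\label{r}
r_\tau+\cH r=\tfrac12(V+V_\alpha)r_{hh}-E,\qquad|V|+|V_\alpha|\le Ce^{-\tau}.
\end{equation}
Apply Lemma \ref{lem:far} with $b=F+\frac12(V+V_\alpha)$, $c=1/5$, $\sigma=2\gamma-2$, $N'=N_*+2\delta$ and $\tau_0$ large. It gives
\begin{equation}\label{outer}
|r|\le Ce^{-(N+8\delta/5)\tau}\qquad\text{for }h\ge\sqrt{8\delta\tau}.
\end{equation}
By interpolation, $r_h$ satisfies the same bound with an arbitrarily small loss in the exponent.

Let $\chi=\chi_0(h-\sqrt{8\delta\tau})$, where $\chi_0$ is smooth, equals $1$ on $(-\infty,0]$ and vanishes on $[1,\infty)$. Then
\[
(\pa_\tau+\cH)(\chi r)=\tfrac12\chi(V+V_\alpha)r_{hh}-\chi E+\big(\chi_\tau-F\chi_{hh}-\tfrac h2\chi_h\big)r-2F\chi_hr_h .
\]
By \eqref{f}, the indicator function of the support of $\chi$ has norm at most $e^{\delta\tau+O(\sqrt\tau)}$ in $X$. We use \eqref{upgrade} for the first term, \eqref{E} for the second, and \eqref{outer} for the last two. Up to arbitrarily small losses, their norms in $X$ decay with the exponents $N+1-\delta$, $\gamma-\delta$ and $N+3\delta/5$, respectively. Hence
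\[
\|(\pa_\tau+\cH)(\chi r)\|\le Ce^{-(N+\delta/2)\tau}.
\]

Choose $M\in(N+\delta/4,N+\delta/2)$ that is not an eigenvalue. We integrate the components of $\chi r$ along $e_n$ with $\lambda_n<M$ from $\tau=\infty$, and use Duhamel's formula on the orthogonal complement. This gives constants $d_n$ with
\[
\Big\|\chi r-\sum_{\lambda_n<M}d_ne^{-\lambda_n\tau}e_n\Big\|\le Ce^{-M\tau}.
\]
Restricting to $h\le1$ and using $|r|\le Ce^{-N\tau}$, we see that $d_n=0$ for $\lambda_n<N$.

Now consider $r-\sum d_ne^{-\lambda_n\tau}e_n$. For $h\le\sqrt{8\delta\tau}$ it is $O(e^{-(N+\delta/4)\tau})$, by interpolation. For $h\ge\sqrt{8\delta\tau}$ the same bound follows from \eqref{outer} and $|e_n|\le Ce^{-h^2/5}$. By \eqref{change},
\[
\|z-z_{\alpha+d}\|_\infty=O(e^{-(N+\delta/4)\tau}).
\]
Since $N+\delta/4>N_*$, this is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Take $\alpha$ from Proposition \ref{prop:exp}. By \eqref{upgrade} and Lemma \ref{lem:euler}, the difference $u-\cT[R_\alpha]$ satisfies \eqref{remainder}. It remains to expand $\cT[R_\alpha]$.

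We have $R_\alpha=\sum_k\theta_kR_k(\zeta)$, a finite sum in which $R_k\in\cG$ and each $\theta_k$ has the form $e^{-\nu\tau}\tau^\ell$ with $\nu\in\Lambda$. Regard the $\theta_k$ as small independent parameters. Then $\eta_{R_\alpha}-\zeta$ is bounded, together with all its derivatives in $(\theta,\zeta)$. Hence $\cT[R_\alpha]-f'$ is smooth in $(\theta,\eta)$, and each of its derivatives is $O(e^{-c\eta^2})$ for every $c<1/4$.

Taylor's formula in $\theta$ now gives \eqref{expansion} and \eqref{remainder}. The linear term is $\sum_k\theta_k\,(f'\int_0^\eta R_k)'$. If $\alpha_k=0$ for $k<n$, then \eqref{rec} gives $p_\nu=0$ for $\nu<\lambda_n$ and $p_{\lambda_n}=\alpha_ne_n$. So the first term is $\alpha_nt^{-\lambda_n}\varphi_n$. \qed

\begin{remark}\label{rem:sharp}
Suppose in addition that $1-u_0\ge cy^{-2\gamma}$ for large $y$. The function $1-w$ solves $g_x=Ug_{\psi\psi}$, and $(1+\psi)^{-2\gamma}$ is convex. So \eqref{gauss} and the maximum principle give
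\[
1-w\ge c'(1+\psi)^{-2\gamma}-Ce^{-c'\psi^2/(x+1)}.
\]
At $\psi=K\sqrt{t\ln t}$, with $K$ large, it follows that $1-u\ge c''(t\ln t)^{-\gamma}$. At the same point, $1-f'$ and the sum in \eqref{expansion} are $O(t^{-\gamma-1})$. Thus \eqref{remainder} fails for $N>\gamma$.
\end{remark}

\section{Data with Gaussian decay}

We now prove Theorem \ref{thm:C}. Theorem \ref{thm:B} applies with every $\gamma$. By the uniqueness in Proposition \ref{prop:exp}, the $\alpha_n$ do not depend on $\gamma$.

\subsection{Proof of (i)}
By \eqref{gauss} and Lemma \ref{lem:comp}, there is $c_0>0$ such that
\begin{equation}\label{tail0}
|w-1|\le Ce^{-c_0\psi^2/(x+1)}\qquad\text{for }x\ge0 .
\end{equation}
Let $c<1/4$. By Theorem \ref{thm:A}, we have $4cU\le1$ for $x\ge x_1$, with $x_1$ large. Use \eqref{gauss} from $x_1$ on, with $s'$ so large that $c/(x_1+s')\le c_0/(x_1+1)$. This gives $|w-1|\le Ce^{-c\psi^2/(x+s')}$. Since $c$ is arbitrary and $\zeta/\eta\to1$ uniformly, for every $c<1/4$ and large $x$ we obtain
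\begin{equation}\label{tail}
|V|\le Ce^{-ch^2},\qquad|u-1|\le Ce^{-c\eta^2}.
\end{equation}

Let $\rho'$ be the remainder in \eqref{expansion} for an exponent $\gamma'$ much larger than $\gamma$. It is bounded both by $Ct^{1-\gamma'}$ and by $Ce^{-c\eta^2}$. Its derivatives in $(\tau,\eta)$ grow at most polynomially in $\eta$. Given $c'<c$, take $\gamma'$ large enough. Interpolation then bounds every $(\tau,\eta)$-derivative of $\rho'$ by $Ct^{-\gamma}e^{-c'\eta^2}$. The explicit terms in $\rho-\rho'$ satisfy the required bound directly. This proves the first assertion.

The second assertion follows by adding $\bar u_{x_*}-\bar u_1$. For the third it remains to consider bounded $x$, where it follows from \eqref{tail0} and Lemma \ref{lem:comp}. \qed

\subsection{Proof of (ii)}
By \eqref{Z0} we have $z=\int_h^\infty(h'-h)V\,dh'$. So \eqref{tail} shows that $z$, $z_h$ and $z_{hh}$ are $O(e^{-h^2/5})$ for large $\tau$. By \eqref{z}, $z$ is continuous in $\tau$ with values in the domain of $\cH$, and $C^1$ with values in $X$.

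Note that $e^{-3h^2/20}\in X$. Hence $\|z-z_\alpha\|\le C\|z-z_\alpha\|_\infty^{1/4}$. Since $\gamma$ is arbitrary, the expansion in Proposition \ref{prop:exp} also holds in $X$. Moreover, \eqref{recover} gives $|V|\le C\|z\|^{9/10}$. Writing $V^2=|V|^{5/4}|V|^{3/4}$, we find that $G=\frac12V^2$ satisfies
\begin{equation}\label{super}
\|G\|\le C\|z\|^{9/8}.
\end{equation}
The constant depends only on the bounds for $e^{h^2/5}V$ and for the derivatives $\pa_\zeta^jR$.

If some $\alpha_n$ is nonzero, Theorem \ref{thm:B} gives the second alternative in (ii). Suppose that all $\alpha_n$ vanish. Then $\|z\|=O(e^{-N\tau})$ for every $N$. As long as $z\ne0$, the quotient $\mathcal N=\langle\cH z,z\rangle/\|z\|^2$ satisfies
\[
\mathcal N'=\frac{2\langle(\cH-\mathcal N)z,G\rangle-2\|(\cH-\mathcal N)z\|^2}{\|z\|^2}\le\frac{\|G\|^2}{2\|z\|^2}\le C\|z\|^{1/4}.
\]
So $\mathcal N$ stays bounded, and $(\ln\|z\|)'\ge-\mathcal N-C\|z\|^{1/8}\ge-C$. If $z$ were nonzero at some large $\tau$, it would therefore satisfy $\|z\|\ge ce^{-C\tau}$ from then on. This is impossible, so $Z=0$ for large $x$.

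We propagate this backward. Let $\max(0,-x_*)<x_1<x_2$. On $[x_1,x_2]$ the functions $Z$, $Z_\psi$ and $Z_{\psi\psi}$ have Gaussian decay, by \eqref{tail0}. Since $w_x=2u_{yy}$ is bounded on strips, Lemma \ref{lem:wt} gives $|a_x|\le Ca$ there. Put $I=\int Z^2/a\,d\psi$ and $D=\int Z_\psi^2\,d\psi$. By \eqref{Z} and \eqref{Z0},
\[
|I'+2D|\le CI,\qquad D'=-2\int aZ_{\psi\psi}^2\,d\psi,\qquad D^2\le I\int aZ_{\psi\psi}^2\,d\psi .
\]
While $I>0$, these give $(D/I)'\le CD/I$ and $(\ln I)'\ge-2D/I-C$. So $I(x_1)>0$ implies $I(x_2)>0$.

It follows that $U=\bar U$ for all $x>\max(0,-x_*)$. If $x_*\le0$, letting $x\downarrow-x_*$ would give $U(-x_*,\psi)=1$ for all $\psi>0$. This contradicts Lemma \ref{lem:comp}. Hence $x_*>0$ and $u\equiv\bar u_{x_*}$. \qed

\subsection{Proof of (iii)}
Fix $n\ge2$. Choose $\chi_2,\dots,\chi_n\in C_c^\infty(\R_+)$ with $\langle\chi_k,e_l\rangle=\delta_{kl}$ for $2\le k,l\le n$. Let $\delta>0$ be small. For $\beta=(\beta_2,\dots,\beta_{n-1})$ with $|\beta|\le\delta$, put
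\[
z^0=\delta\chi_n+\sum_{k<n}\beta_k\chi_k,\qquad U_0=F+z^0_{hh}.
\]
This defines an Oleinik datum with Gaussian decay, with $x_*=1$ and $z|_{\tau=0}=z^0$. The constants below do not depend on $\delta$ or $\beta$.

Lemma \ref{lem:comp} gives $|R|\le C\delta$. Then \eqref{phi} and \eqref{gauss} give $|\phi|\le C\delta e^{-h^2/5}$. Hence $|V|\le C\delta e^{-h^2/5}$ for all $\tau\ge0$, and \eqref{z} holds in $X$ from $\tau=0$ on. Using Proposition \ref{prop:reg}(b) and \eqref{super}, we see that $G_\beta=\frac12V^2$ satisfies
\begin{equation}\label{Gb}
\|G_\beta\|\le C\delta^2\quad\text{for }\tau\ge0,\qquad\|G_\beta\|\le C\|z\|^{9/8}\quad\text{for }\tau\ge1 .
\end{equation}

The difference of the potentials for $\beta$ and $\beta'$ solves $g_x=\frac12(U_\beta+U_{\beta'})g_{\psi\psi}$. By the maximum principle it is $O(|\beta-\beta'|)$. Interior estimates and dominated convergence then show that $G_\beta(\tau)\in X$ is continuous in $\beta$.

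Let $\mu=\frac98\lambda_n$. Let $\widetilde G_\beta(\tau)$ be the radial projection of $G_\beta(\tau)$ onto the closed ball of radius $\delta^{17/16}e^{-\mu\tau}$ in $X$. The map
\[
\beta\longmapsto\Big(-\int_0^\infty e^{\lambda_k\tau}\langle\widetilde G_\beta,e_k\rangle\,d\tau\Big)_{2\le k<n}
\]
is continuous and has size $O(\delta^{17/16})$. By Brouwer's theorem it has a fixed point in $\{|\beta|\le\delta\}$. For $n=2$ there is nothing to choose.

For this $\beta$, let $\tilde z$ be the solution of $\tilde z_\tau+\cH\tilde z=\widetilde G_\beta$ with $\tilde z(0)=z^0$. Its components along $e_k$, $k<n$, equal $-\int_\tau^\infty e^{\lambda_k(\tau'-\tau)}\langle\widetilde G_\beta,e_k\rangle\,d\tau'$. Duhamel's formula for the other components gives
\begin{equation}\label{ztilde}
\|\tilde z\|\le C\delta e^{-\lambda_n\tau},\qquad\lim_{\tau\to\infty}e^{\lambda_n\tau}\langle\tilde z,e_n\rangle=\delta+O(\delta^{17/16})\ne0 .
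\end{equation}

By \eqref{Gb}, we have $\widetilde G_\beta=G_\beta$ on $[0,1]$. As long as this equality persists, $z=\tilde z$. Then \eqref{Gb} and \eqref{ztilde} give
\[
\|G_\beta\|\le C\delta^{9/8}e^{-\mu\tau}\le\tfrac12\delta^{17/16}e^{-\mu\tau}.
\]
By continuity in $\tau$, the equality persists for all $\tau$, so $z=\tilde z$. Comparing \eqref{ztilde} with the expansion of $z$ in $X$, we find $\alpha_k=0$ for $k<n$ and $\alpha_n\ne0$. \qed

\end{document}
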